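\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\NS{NS}
\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bF{{\mathbf{F}}}
\def\bG{{\mathbf{G}}} \def\bR{{\mathbf{R}}} \def\bC{{\mathbf{C}}}
\def\bA{{\mathbf{A}}}
\def\cO{{\mathcal{O}}} \def\cK{{\mathcal{K}}} \def\cW{{\mathcal{W}}}
\def\fX{{\mathfrak{X}}} \def\rH{{\mathrm{H}}}
\def\et{{\mathrm{\acute{e}t}}} \def\fl{{\mathrm{fl}}}
\def\can{{\mathrm{can}}} \def\ab{{\mathrm{ab}}} \def\id{{\mathrm{id}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
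\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Taelman's theorem on ordinary K3 surfaces]
{A short proof of Taelman's theorem on ordinary K3 surfaces over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming a form of potential semi-stable reduction, Taelman classified ordinary K3 surfaces over a finite field by lattices equipped with an endomorphism and a cone. We give a short proof, under the same assumption and in every characteristic, in which one explicit formula for the Galois action serves in both directions. We also show that a positivity axiom, used tacitly in the original argument, must be added to the statement.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Statement of the main results}
Let $k=\bF_q$ have characteristic $p$, let $W$ be its ring of Witt vectors, put $K=W[1/p]$, and fix an embedding $\iota\colon \bar K\to\bC$. Let $X/k$ be a K3 surface which is \emph{ordinary}: its second crystalline cohomology has slopes $0,1,2$ with multiplicities $1,20,1$. Nygaard \cite{Nygaard} constructed a canonical lift $X_\can/W$. Write $X_\can^\iota$ for its base change to $\bC$, and put
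\[
 M:=\rH^2(X_\can^\iota,\bZ).
\]
By Nygaard and Yu \cite{Yu}, the geometric Frobenius of $X$ comes from an endomorphism $F$ of $M\otimes\bQ$. The ample classes of $X_{\bar k}$ lift, and span a cone $\cK\subset M\otimes\bR$. Taelman \cite{Taelman} described the resulting triples $(M,F,\cK)$, in the spirit of Deligne's theorem on ordinary abelian varieties \cite{Deligne}.

For a lattice $M$ with an endomorphism $F$, let $\NS(M,F)$ be the group of $x\in M$ with $F^dx=q^dx$ for some $d\geq1$. Consider the following conditions.
\begin{enumerate}
\item[(M1)] $M$ is even and unimodular, of signature $(3,19)$.
\item[(M2)] $\langle Fx,Fy\rangle=q^2\langle x,y\rangle$ for all $x,y\in M$.
\item[(M3)] $F$ is semi-simple, and its complex eigenvalues have absolute value $q$.
\item[(M4)] $M\otimes\bZ_p=M^0\oplus M^1\oplus M^2$, with summands of ranks $1,20,1$ such that $FM^s=q^sM^s$.
\item[(M5)] $F\cK=\cK$, and $\cK$ is a \emph{chamber} of $\NS(M,F)$, that is, a connected component of the set of $x\in\NS(M,F)\otimes\bR$ that have positive square and are orthogonal to no $\delta\in\NS(M,F)$ of square $-2$.
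\item[(M6)] $\langle\omega,\bar\omega\rangle>0$ for every non-zero $\omega\in M^2\otimes_{\bZ_p,\iota}\bC$.
\end{enumerate}

\begin{bigthm}\label{thm:A}
If $X/k$ is an ordinary K3 surface, then $F$ preserves $M$, and $(M,F,\cK)$ satisfies \textup{(M1)--(M6)}.
\end{bigthm}

\begin{definition*}[\cite{LM}]
A K3 surface $Y/K$ \emph{satisfies} $(\star)$ if, for some finite extension $L/K$, the surface $Y_L$ is the generic fiber of a regular algebraic space, proper and flat over $\cO_L$, with strict normal crossing special fiber and trivial relative dualizing sheaf.
\end{definition*}

\begin{bigthm}\label{thm:B}
The functor $X\mapsto(M,F,\cK)$, from the groupoid of ordinary K3 surfaces over $k$ to the groupoid of triples satisfying \textup{(M1)--(M6)}, is fully faithful. It is an equivalence if all K3 surfaces over $K$ satisfy $(\star)$.
\end{bigthm}

Theorem \ref{thm:B} is the main theorem of \cite{Taelman}, with one correction: (M6) is not listed there. It is used tacitly in \cite[\S~4.3]{Taelman}, when a complex K3 surface with a prescribed period is chosen. It holds for every triple in the image of the functor, and it does not follow from (M1)--(M5). Without it, essential surjectivity is false, whether or not $(\star)$ holds (\S~\ref{sec:positivity}).

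Brandhorst and Takada \cite[\S~2]{BT} have pointed out that \cite{Taelman} implicitly takes $\NS(M,F)$ to be hyperbolic. That condition is weaker than (M6) and is still not sufficient. Like Howe's condition for polarizations of ordinary abelian varieties \cite{Howe}, (M6) depends on $\iota$.

\subsection*{About the proofs}
We keep Taelman's plan: build a complex K3 surface from a triple, descend it to $K$, and recognize it as a canonical lift by its $p$-adic cohomology. Full faithfulness goes back to \cite{NygaardTorelli,Yu}. The simplifications are as follows.

First, the Galois action is given by the single formula \eqref{eq:rho}, read off from the main theorem of complex multiplication. We apply it to canonical lifts as well as to the surfaces we construct. This replaces the use in \cite{Taelman} of the crystalline and Hodge--Tate comparison theorems. It also gives a descent datum directly over $K$. So the classification of models over number fields \cite{TaelmanCM}, and the extension of local Galois representations to global ones, are not needed.

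Second, we use only \emph{potential} good reduction, over an arbitrarily ramified extension. The descent back to $W$ is a formal consequence of the functoriality of canonical lifts. This removes the unramified good reduction theorem of \cite{LM} and the canonical models of \cite{CLL} from the argument.

Third, we need Taelman's criterion for canonical lifts only when the rational Galois representation is already known. We prove this case in \S~\ref{sec:lifts} by Hensel's lemma and a short lattice computation. Neither Tate's theorem on $p$-divisible groups nor the Gabber--de Jong theorem is used.

The results we quote, apart from classical ones, are the facts in \S~\ref{sec:recall} and Theorems \ref{thm:CM}, \ref{thm:NY} and \ref{thm:good}. All of them also underlie \cite{Taelman}. No result of \cite{Taelman} is assumed.

\subsection*{Conventions}
We fix an odd prime $\ell\neq p$, write $\chi$ for the $p$-adic cyclotomic character, and normalize the valuation of $\bar K$ by $v(q)=1$. By \cite{KM}, ordinarity can be read from the valuations of the eigenvalues of Frobenius on $\ell$-adic cohomology.

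For a K3 surface $Y/\bar K$ we put $H(Y)=\rH^2(Y\otimes_\iota\bC,\bZ)$. A choice of $\sqrt{-1}$ identifies $H(Y)\otimes\hat\bZ$ with $\rH^2_\et(Y,\hat\bZ(1))$, and Galois actions will always refer to this twist. For $\tau\in\Gal_K$, pull-back along the projection ${}^\tau Y\to Y$ from the conjugate surface is an isometry
\[
 \tau^*\colon H(Y)\otimes\hat\bZ\longrightarrow H({}^\tau Y)\otimes\hat\bZ
\]
respecting divisor classes and ample cones. If $Y$ is given over $K$, it is the Galois action.

We use the Torelli theorem, the surjectivity of the period map and the description of the ample cone as a chamber; see \cite[Ch.~7, 8]{Huybrechts}. Torelli says that $g\mapsto g^*$ is a bijection from the isomorphisms $Y_1\to Y_2$ over $\bar K$ to the Hodge isometries $H(Y_2)\to H(Y_1)$ matching the ample cones. Its injectivity implies:
\begin{enumerate}
\item[(D)] if $Y_1$ and $Y_2$ are given over a finite extension $L$ of $K$, then $g$ is defined over $L$ if and only if $g^*\otimes\bZ_\ell$ commutes with $\Gal_L$.
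\end{enumerate}

\section{Canonical lifts and $p$-adic \'etale cohomology}\label{sec:lifts}

Let $R$ be a complete discrete valuation ring with fraction field $L$ of characteristic $0$ and perfect residue field $\kappa$ of characteristic $p$. Let $\fX/R$ be a projective K3 surface with ordinary special fiber $X$.

\subsection{The enlarged formal Brauer group}\label{sec:recall}
We recall two facts.

(a) (\cite[Prop.~IV.1.8]{AM}, \cite[Cor.~1.5]{Nygaard}.) The enlarged formal Brauer group $\Psi$ of $\fX$ is a $p$-divisible group over $R$, compatible with base change. In its connected-\'etale sequence
\begin{equation}\label{eq:ce}
 0\longrightarrow\Psi^\circ\longrightarrow\Psi\longrightarrow\Psi^\et\longrightarrow0
\end{equation}
the group $\Psi^\circ$ is multiplicative of height $1$, and $\Psi^\et$ has height $20$. If $\kappa$ is algebraically closed, then $\Psi(A)=\rH^2_\fl(\fX_A,\mu_{p^\infty})$ for Artinian local $R$-algebras $A$ with residue field $\kappa$.

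(b) (\cite[Thm.~1.6, Prop.~1.8]{Nygaard}.) There is a projective lift $X_\can/W(\kappa)$ such that a lift $\fX$ is isomorphic to $X_\can\otimes R$ if and only if \eqref{eq:ce} splits. In that case we call $\fX$ \emph{canonical}. The lift $X_\can$ is functorial for isomorphisms and compatible with change of $\kappa$, and $\Pic X_\can\to\Pic X$ is bijective.

Since $X$ has no non-zero vector fields, an isomorphism between lifts is determined by its reduction.

\subsection{Comparison with the generic fiber}
The next lemma is the core of \cite[Thm.~2.1]{Taelman}. The last paragraph of its proof follows \cite[Prop.~2.4]{Taelman}. The filtration of units in the second paragraph is a standard device, see \cite{BK}.

\begin{lemma}\label{lem:comparison}
If $\kappa$ is algebraically closed, there are injections
\[
 \Psi[p^r](R)\longrightarrow\rH^2_\et(\fX_L,\mu_{p^r}),
\]
natural in $\fX/R$ and compatible with the $p$-th power maps as $r$ varies.
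\end{lemma}

\begin{proof}
Put $\fX_n=\fX\otimes R/p^n$. As $\rH^1(X,\cO_X)=0$, the group $\Pic\fX_n$ embeds in $\Pic X$ and so is torsion-free. Hence $\rH^1_\fl(\fX_n,\mu_{p^\infty})=(R/p^n)^\times\otimes\bQ_p/\bZ_p$ is divisible, and $\rH^2_\fl(\fX_n,\mu_{p^r})$ is the $p^r$-torsion of $\Psi(R/p^n)$. Thus
\[
 \Psi[p^r](R)=\varprojlim_n\rH^2_\fl(\fX_n,\mu_{p^r}).
\]

We show that this limit is $\rH^2_\fl(\fX,\mu_{p^r})$. Let $\cO$ be the restriction to $X_\et$ of the structure sheaf of $\fX_\et$, and put $G=\cO^\times$ and $U_n=1+p^n\cO$. Consider the complexes in degrees $0$ and $1$
\[
 C=[G\to G],\qquad C_n=[G/U_n\to G/U_n],\qquad D_n=[G/U_n\to G/U_{n+r}],
\]
whose differentials are $p^r$-th powers. By the Kummer sequence, $C_n$ computes the flat cohomology of $\mu_{p^r}$ on $\fX_n$. Likewise $C$ computes it on $\fX$, by proper base change, because the kernel and cokernel of $p^r$ on $\bG_m$ are torsion sheaves. For $n\geq2$ we have
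\[
 (1+p^nx)^p=1+p^{n+1}\big(x+pP(x)\big)\quad\text{with }P\in\bZ[x].
\]
The stalks of $\cO$ are henselian and $p$-torsion-free, so $p\colon U_n\to U_{n+1}$ is bijective. Therefore $C\to D_n$ is a quasi-isomorphism. The projections $C_{n+r}\to D_n\to C_n$ interleave the two inverse systems, whence
\[
 \varprojlim\rH^2(X,C_n)=\varprojlim\rH^2(X,D_n)=\rH^2(X,C).
\]

Finally, $\fX$ is regular and $X$ is a principal prime divisor, so $\Pic\fX=\Pic\fX_L$. The map $\rH^2_\et(\fX,\bG_m)\to\rH^2_\et(\fX_L,\bG_m)$ is injective, as its source embeds in the Brauer group of the function field \cite[Cor.~1.8]{Brauer}. By the Kummer sequence, $\rH^2_\fl(\fX,\mu_{p^r})\to\rH^2_\et(\fX_L,\mu_{p^r})$ is injective.
\end{proof}

\subsection{A criterion}
Now let $L$ be a finite extension of $K$, with inertia group $I$, and let $R=\cO_L$. Put $\Lambda=\rH^2_\et(\fX_{\bar K},\bZ_p(1))$.

\begin{proposition}\label{prop:criterion}
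Suppose that $\Lambda\otimes\bQ=V^0\oplus V^1\oplus V^2$, with summands of dimensions $1,20,1$, and that $I$ acts on $V^s$ through $\chi^{1-s}$. Put $\Lambda^s=\Lambda\cap V^s$. Then $\fX$ is canonical if and only if $\Lambda=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:comparison} over the finite extensions of the completed maximal unramified extension of $L$. In the limit we obtain an $I$-equivariant map $T_p\Psi\to\Lambda$ which is injective modulo $p$. So $T_p\Psi$ is a saturated submodule of $\Lambda$. The group $I$ acts by $\chi$ on $T_p\Psi^\circ$ and trivially on $T_p\Psi^\et$, and it preserves the pairing on $\Lambda$. Comparing characters and ranks gives
\[
 T_p\Psi^\circ=\Lambda^0,\qquad T_p\Psi=\Lambda\cap(V^0\oplus V^1)=(\Lambda^0)^\perp,\qquad (T_p\Psi)^I=\Lambda^1.
\]

If \eqref{eq:ce} splits, then $T_p\Psi=T_p\Psi^\circ\oplus(T_p\Psi)^I$. Conversely, such a decomposition is $\Gal_L$-stable, so it splits \eqref{eq:ce} over $L$. The sections $\Psi^\et[p^r]\to\Psi[p^r]$ extend over $R$, because the source is normal and the target is finite. Thus $\fX$ is canonical if and only if $(\Lambda^0)^\perp=\Lambda^0\oplus\Lambda^1$.

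This equality clearly holds if $\Lambda=\Lambda^0\oplus\Lambda^1\oplus\Lambda^2$. Conversely, assume it holds. The lattice $\Lambda$ is unimodular and $\Lambda^0$ is saturated and isotropic, so $\Lambda^1\cong(\Lambda^0)^\perp/\Lambda^0$ is unimodular. Hence $\Lambda=\Lambda^1\oplus U$, where $U=\Lambda\cap(V^0\oplus V^2)$ is even and unimodular. Choose a generator $e$ of $\Lambda^0$ and an $f\in U$ with $\langle e,f\rangle=1$. Then $e$ and $f'=f-\frac12\langle f,f\rangle e$ form a basis of $U$, and $f'$ is isotropic. The only isotropic lines of $V^0\oplus V^2$ are $V^0$ and $V^2$, so $f'\in\Lambda^2$ and $U=\Lambda^0\oplus\Lambda^2$.
\end{proof}

\section{Frobenius and complex multiplication}

\subsection{The Hodge structure of a pair}
A \emph{Frobenius pair} is a lattice $M$ with an endomorphism $F$ of $M\otimes\bQ$ satisfying (M1)--(M3), whose eigenvalues in $\bar K$ have valuations $0,1,2$ with multiplicities $1,20,1$. Let
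\[
 M\otimes\bQ_p=V^0\oplus V^1\oplus V^2
\]
be the corresponding decomposition, and let $u\in\bZ_p^\times$ be the eigenvalue on $V^0$. A pair satisfying (M1)--(M4) is a Frobenius pair, with $M^s=(M\otimes\bZ_p)\cap V^s$.

By (M2), the lines $V^0$ and $V^2$ are isotropic, $V^1$ is the orthogonal complement of their sum, and $F$ acts on $V^2$ by $q^2/u$. By (M3), $\iota(q^2/u)$ is the complex conjugate of $\iota(u)$. So the spaces $V^s\otimes_\iota\bC$ are the $(s,2-s)$-components of a Hodge structure on $M$, which we call the \emph{slope Hodge structure}.

\begin{lemma}\label{lem:NS}
If $F$ preserves $M$ and \textup{(M4)} holds, then $\NS(M,F)$ is the group $M\cap V^1$ of integral $(1,1)$-classes, and $F/q$ acts on it with finite order.
\end{lemma}

\begin{proof}
Clearly $\NS(M,F)\subset V^1$. The map $F/q$ preserves $M\otimes\bZ[1/p]$ and $M^1$, hence $M\cap V^1$. By (M3) and Kronecker's theorem it has finite order there.
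\end{proof}

\subsection{The action of the Weil group}
Let $\cW_K\subset\Gal_K$ be the Weil group. Each $\tau\in\cW_K$ induces on $\bar k$ a power of the geometric Frobenius of $k$, with exponent $n(\tau)\in\bZ$. For $t\in\bQ_p^\times$, let $\nu(t)$ be the isometry of $M\otimes\bA_f$ which is $t^{1-s}$ on $V^s$ and the identity away from $p$. We define an action of $\cW_K$ on $M\otimes\bA_f$ by
\begin{equation}\label{eq:rho}
 \rho(\tau)=(F/q)^{n(\tau)}\,\nu\big(q^{n(\tau)}\chi(\tau)\big).
\end{equation}
In other words,
\begin{equation}\label{eq:rho-local}
 \rho(\tau)=\begin{cases}(F/q)^{n(\tau)}&\text{away from $p$,}\\
 (F/q^s)^{n(\tau)}\chi(\tau)^{1-s}&\text{on $V^s$.}\end{cases}
\end{equation}

We normalize Artin maps so that uniformizers go to geometric Frobenius elements. Then $\tau$ acts on $\bQ_p^\ab$ as the Artin symbol of $q^{n(\tau)}\chi(\tau)$.

For a projective complex K3 surface $Y$, let $T(Y)$ be the orthogonal complement of $\NS(Y)$ in $\rH^2(Y,\bQ(1))$. Its algebra $E$ of Hodge endomorphisms is a field \cite{Zarhin}, which we embed in $\bC$ through its action on $\rH^{2,0}$. The main theorem of complex multiplication reads as follows in our normalization.

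\begin{theorem}[Rizov \cite{Rizov}; see also {\cite[Cor.~4.4]{MP}} and \cite{Valloni}]\label{thm:CM}
Suppose that $\dim_ET(Y)=1$. Then $E$ is a CM field and $Y$ is defined over $\bar\bQ$. If $\tau\in\Aut(\bC/E)$ acts on $E^\ab$ as the Artin symbol of $a\in\bA_{E,f}^\times$, then
\[
 \tau^*\circ(a/\bar a)\colon T(Y)\otimes\bA_f\longrightarrow T({}^\tau Y)\otimes\bA_f
\]
is induced by a Hodge isometry $T(Y)\to T({}^\tau Y)$. \qed
\end{theorem}

\begin{proposition}\label{prop:reciprocity}
Let $(M,F)$ be a Frobenius pair, and let $Y$ be a projective complex K3 surface such that $\rH^2(Y,\bZ)$ is $M$ with its slope Hodge structure. Then $Y$ is defined over $\bar K$, and for every $\tau\in\cW_K$ the map $\tau^*\circ\rho(\tau)^{-1}$ is induced by a Hodge isometry $M\otimes\bQ\to H({}^\tau Y)\otimes\bQ$.
\end{proposition}

\begin{proof}
As $F/q$ is a Hodge isometry, $F$ restricts to an element of the field $E$. Its characteristic polynomial on $T(Y)$ is therefore a power of an irreducible one. It has the simple root $u$, so it is irreducible. Hence $E=\bQ(F)$ and $\dim_ET(Y)=1$.

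The embedding $E\to\bC$ sends $F$ to $\iota(q^2/u)$. So it factors through $\iota\colon\bQ_p\to\bC$, and defines a place $w$ of $E$ with $E_w=\bQ_p$. The components of $T(Y)\otimes\bQ_p$ at $w$ and $\bar w$ are $V^2$ and $V^0$.

Extend $\tau$ to $\bC$. It fixes $E$, and acts on $E^\ab$ as the Artin symbol of the id\`ele $a$ equal to $t=q^{n(\tau)}\chi(\tau)$ at $w$ and to $1$ elsewhere. On $T(Y)\otimes\bA_f$ we have $a/\bar a=\nu(t)^{-1}$. By Theorem \ref{thm:CM}, $\tau^*\circ\nu(t)^{-1}$ is a rational Hodge isometry on $T(Y)$. The same holds on $\NS(Y)\otimes\bQ$, where $\nu(t)$ is trivial. Now compose with $(F/q)^{-n(\tau)}$.
\end{proof}

\section{The functor $X\mapsto(M,F,\cK)$}

\subsection{The pair $(M,F)$ and the ample cone}
Let $X/k$ be an ordinary K3 surface and $M=H(X_{\can,\bar K})$. The endomorphism $F$ is defined by the following result.

\begin{theorem}[Nygaard {\cite[\S~3]{Nygaard}}, Yu {\cite[Lemmas~2.2, 2.3 and their proofs]{Yu}}]\label{thm:NY}
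There is a unique endomorphism $F$ of $M\otimes\bQ$ inducing the geometric Frobenius on $\rH^2_\et(X_{\bar k},\bQ_{\ell'})$ for all primes $\ell'\neq p$. It preserves the Hodge structure, and $\rH^{2,0}$ is the eigenline whose eigenvalue has valuation $2$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Conditions (M1) and (M2) are standard. The Hodge isometry $F/q$ fixes the class of an ample line bundle on $X_\can$, so it lies in a compact group, which gives (M3). Thus $(M,F)$ is a Frobenius pair, and by Theorem \ref{thm:NY} its Hodge structure is the slope Hodge structure.

For $\tau\in\cW_K$, the map $\tau^*\circ\rho(\tau)^{-1}$ is rational by Proposition \ref{prop:reciprocity}. It is the identity on $M\otimes\bQ_\ell$ by smooth proper base change. Hence it is the identity, and \emph{$\cW_K$ acts on $M\otimes\hat\bZ$ through $\rho$}.

In particular, inertia acts on $V^s$ through $\chi^{1-s}$. By Proposition \ref{prop:criterion}, $M\otimes\bZ_p$ is the direct sum of its intersections $M^s$ with the $V^s$. Taking $n(\tau)=1$ in \eqref{eq:rho-local} shows that $F/q^s$ is an automorphism of $M^s$. So (M4) holds and $F$ preserves $M\otimes\bZ_p$. It also preserves $M\otimes\bZ_{\ell'}$ for all $\ell'\neq p$, and therefore it preserves $M$. Condition (M6) is the Hodge--Riemann relation for $\rH^{2,0}$.

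Specialization $\Pic X_{\can,\bar K}\to\Pic X_{\bar k}$ is an isometric embedding. It is surjective by \S~\ref{sec:recall}(b), applied over the finite extensions of $k$. By Lemma \ref{lem:NS} both groups equal $\NS(M,F)$. The two ample cones are chambers containing the class of an ample line bundle on $X_\can$, so \emph{they coincide}. Frobenius preserves this cone and acts on it as $F/q$, which gives (M5).
\end{proof}

\subsection{Full faithfulness}

\begin{lemma}\label{lem:generic}
The functor $X\mapsto X_{\can,K}$, from the groupoid of ordinary K3 surfaces over $k$ to that of K3 surfaces over $K$, is fully faithful.
\end{lemma}

\begin{proof}
We have just seen that a line bundle on $X_\can$ which is ample on the generic fiber is ample on the special fiber. As K3 surfaces are not ruled, \cite[Thm.~2]{MM} shows that an isomorphism $X_{1,\can,K}\to X_{2,\can,K}$ extends uniquely over $W$. The extension is the canonical lift of its reduction, since it is determined by that reduction.
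\end{proof}

\begin{proof}[Proof of full faithfulness in Theorem \ref{thm:B}]
By Lemma \ref{lem:generic}, Torelli and (D), isomorphisms $X_1\to X_2$ correspond bijectively to Hodge isometries $M_2\to M_1$ which match the cones and are Galois equivariant on $\ell$-adic cohomology. Equivariance means commuting with $F$. An isometry commuting with $F$ respects the slope Hodge structures automatically.
\end{proof}

\section{Essential surjectivity}

In \S\S~\ref{sec:model}--\ref{sec:reduction} we fix a triple $(M,F,\cK)$ satisfying (M1)--(M6).

\subsection{A model over $K$}\label{sec:model}
The following is Weil's method of descent, rigidified in the usual way by a level structure.

\begin{proposition}\label{prop:model}
There are a K3 surface $Y/K$ and an isometry $H(Y_{\bar K})\cong M$ under which the Hodge structure is the slope Hodge structure, the ample cone is $\cK$, and $\cW_K$ acts through $\rho$.
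\end{proposition}

\begin{proof}
By (M6) and the surjectivity of the period map, the slope Hodge structure is that of a complex K3 surface $Z$. By Lemma \ref{lem:NS} and (M5), the lattice $\NS(Z)=\NS(M,F)$ contains a class of positive square, so $Z$ is projective. Changing the marking by a sign and by reflections in $(-2)$-classes, we make $\cK$ its ample cone. By Proposition \ref{prop:reciprocity} we may regard $Z$ as a surface over $\bar K$.

Let $\tau\in\cW_K$. By \eqref{eq:rho-local}, (M4) and (M5), the isometry $\rho(\tau)$ preserves $M\otimes\hat\bZ$, $\NS(Z)$ and $\cK$. So the Hodge isometry $\tau^*\circ\rho(\tau)^{-1}$ of Proposition \ref{prop:reciprocity} is integral and matches the ample cones. By Torelli it comes from a unique isomorphism ${}^\tau Z\to Z$. Equivalently, the scheme $Z$ has a unique automorphism $g_\tau$ over $\Spec\tau$ with $g_\tau^*=\rho(\tau)$. Uniqueness gives $g_{\sigma\tau}=g_\tau g_\sigma$.

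Choose a model $Z_L$ of $Z$ over a finite Galois extension $L/K$. For $\tau$ in $\cW_L=\cW_K\cap\Gal_L$, let $h_\tau=\id\times\Spec\tau$. After enlarging $L$, all $g_\tau$ and $h_\tau$ with $\tau\in\cW_L$ act trivially on $\NS(Z)$ and on $M/\ell M$. The $\bar K$-automorphism $g_\tau h_\tau^{-1}$ then fixes an ample class, so it has finite order on $M$. Being trivial modulo $\ell\geq3$, it is trivial by Minkowski's lemma. Thus $g_\tau=h_\tau$ for $\tau\in\cW_L$.

Since $\cW_L$ is dense in $\Gal_L$, the quotient of $Z$ by $\cW_L$ is $Z_L$. The $g_\tau$ therefore induce a semi-linear action of $\cW_K/\cW_L=\Gal(L/K)$ on the projective variety $Z_L$. Galois descent gives $Y$.
\end{proof}

\subsection{Reduction}\label{sec:reduction}
We say that $Y$ has \emph{potentially good reduction} if, for some finite extension $L/K$, the surface $Y_L$ is the generic fiber of a smooth proper algebraic space over $\cO_L$.

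\begin{proposition}\label{prop:reduction}
If the surface $Y$ of Proposition \ref{prop:model} has potentially good reduction, then $Y\cong X_{\can,K}$ for an ordinary K3 surface $X/k$.
\end{proposition}

\begin{proof}
Let $\fX/\cO_L$ be a smooth proper model. Its special fiber $X'$ is a K3 surface over a field $k'=\bF_{q^m}$, with geometric Frobenius $F^m$ on $\rH^2_\et(X'_{\bar k},\bQ_\ell)\cong M\otimes\bQ_\ell$. So $X'$ is ordinary, by (M4).

Every class in $\Pic X'_{\bar k}$ is fixed by a power of $F/q$, and hence lies in $\NS(M,F)\otimes\bQ_\ell$. The specialization map $\Pic Y_{\bar K}\to\Pic X'_{\bar k}$ therefore has finite cokernel. After enlarging $L$, some line bundle on $\fX$ is ample on $X'$, so $\fX$ is a projective scheme. By \eqref{eq:rho-local} and (M4), Proposition \ref{prop:criterion} applies and gives
\[
 \fX\cong X'_\can\otimes\cO_L.
\]

Let $K'=W(k')[1/p]$. On $\ell$-adic cohomology, the isomorphism $Y_L\cong X'_{\can,L}$ commutes with $\Gal_L$. It also commutes with the inertia group of $K'$, which acts trivially on both sides. These two groups generate $\Gal_{K'}$, so (D) gives $Y_{K'}\cong X'_{\can,K'}$.

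By Lemma \ref{lem:generic}, applied over $k'$, the descent datum on $Y_{K'}$ for $K'/K$ comes from a unique descent datum on $X'$ for $k'/k$. Let $X/k$ be the descended surface. Then $X_{\can,K}$ and $Y$ define the same descent datum, so they are isomorphic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
The hypothesis $(\star)$ enters only through the following result. It is the potential form of the main theorem of \cite{LM}, and goes back to \cite{Matsumoto}.

\begin{theorem}[Matsumoto, Liedtke--Matsumoto]\label{thm:good}
If a K3 surface $Y/K$ satisfies $(\star)$ and $\rH^2_\et(Y_{\bar K},\bQ_\ell)$ is unramified, then $Y$ has potentially good reduction. \qed
\end{theorem}

\begin{proof}[Proof of essential surjectivity in Theorem \ref{thm:B}]
Let $Y/K$ be given by Proposition \ref{prop:model}. Its $\ell$-adic cohomology is unramified by \eqref{eq:rho-local}, and it satisfies $(\star)$ by assumption. Theorem \ref{thm:good} and Proposition \ref{prop:reduction} give $Y\cong X_{\can,K}$. The lattice and the cone attached to $X$ are then $M$ and $\cK$. The endomorphism attached to $X$ is $F$, as one sees on $M\otimes\bQ_\ell$.
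\end{proof}

\begin{remark}
The proof shows, without $(\star)$, that a triple satisfying (M1)--(M6) is in the essential image exactly when $Y$ has potentially good reduction. So the unconditional results of \cite[\S~4.4]{Taelman}, with (M6) added, follow as they do there from the criteria of \cite[Thm.~1.1]{Matsumoto} and \cite[\S~2]{Ito}.
\end{remark}

\subsection{The positivity condition}\label{sec:positivity}
This subsection is not used above. It shows that (M6) cannot be omitted, and that for hyperbolic $\NS(M,F)$ it only constrains the choice of $\iota$.

\begin{proposition}\label{prop:positivity}
\textup{(i)} Let $X/k$ be an ordinary K3 surface of geometric Picard rank at most $18$. For a suitable embedding $\iota'$, the triple attached to $X$ using $\iota'$ satisfies \textup{(M1)--(M5)}, has hyperbolic $\NS(M,F)$, and violates \textup{(M6)} for $\iota$. It is therefore not in the essential image of the functor defined by $\iota$.

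\textup{(ii)} If a triple satisfies \textup{(M1)--(M5)} and $\NS(M,F)$ is hyperbolic, then \textup{(M6)} holds for some choice of $\iota$.
\end{proposition}

\begin{proof}
(i) By the proof of Proposition \ref{prop:reciprocity}, the unit eigenvalue $u$ of Frobenius has degree at least $4$ over $\bQ$. Composing $\iota$ with an automorphism of $\bC$, we find $\iota'$ with $\iota'(u)\notin\{\iota(u),\iota(q^2/u)\}$. Let $(M,F,\cK)$ be the triple attached to $X$ using $\iota'$. Conditions (M1)--(M5) and hyperbolicity hold, and do not involve the embedding.

Let $\omega$ span $M^2\otimes_\iota\bC$, the eigenline of $F$ for $\iota(q^2/u)$. This eigenvalue is not $q$, and it differs from the eigenvalues on $\rH^{2,0}$ and $\rH^{0,2}$ of $X_\can^{\iota'}$. So $\omega$ is of type $(1,1)$ on that surface and is orthogonal to an ample class. The Hodge index theorem gives $\langle\omega,\bar\omega\rangle<0$.

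(ii) The space $T=\NS(M,F)^\perp\otimes\bQ$ has two positive directions. The eigenspaces of $F$ on $T\otimes\bC$ are mutually orthogonal for the hermitian form $\langle x,\bar y\rangle$, so one of them contains a positive vector. Its eigenvalue $\alpha$ is a conjugate of $q^2/u$, and hence simple. Indeed, $u$ and $q^2/u$ are conjugate, so otherwise the minimal polynomial of $\alpha$ would cut out a non-zero rational subspace of $T\cap V^1$, contradicting Lemma \ref{lem:NS}. Now choose $\iota$ with $\iota(q^2/u)=\alpha$.
\end{proof}

For an example of (i), take the Kummer surface of the product of two elliptic curves over $\bF_5$ with Frobenius traces $1$ and $2$. The curves are ordinary, with endomorphism algebras $\bQ(\sqrt{-19})$ and $\bQ(\sqrt{-1})$. The surface is thus ordinary of geometric Picard rank $18$. So (M6) is also needed in the unconditional statement of \cite[\S~4.4]{Taelman} for Picard rank at least $12$.

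\end{document}
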